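# A short proof of the realization theorem for dynamics on fences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Činč, Darji and Vejnar proved a realization theorem that lifts maps of the Cantor set to fences. We prove it, under weaker hypotheses, by factoring the lift as a vertical rescaling followed by the base map. We also replace the constructions behind their six lifting theorems by a single construction based on an orbit average. It shows that every mixing Cantor homeomorphism has a mixing lift to the Lelek fence, and that every minimal one has a minimal lift to the Fraïssé fence.

## 1. Introduction

Let $(X,d)$ be a compact metric space. Give $X\times\mathbb R$ the maximum metric, and let $\pi$ be the projection to $X$. If $l\le u$ are functions $X\to[0,1]$, lower and upper semicontinuous respectively, the compact set

$$F=\{(x,t): l(x)\le t\le u(x)\}$$

is a *fence*, with fibres $F(x)=[l(x),u(x)]$. A map $T:F\to F$ *lifts* $H:X\to X$ if $\pi T=H\pi$. For a Cantor set $X$ we use the definitions of [CDV]:

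- $F$ is a *Scissorhand fence* if the graph of $u$ is dense in $F$ and $l<u$ on a dense set.
- $F$ is a *Lelek fence* if it is a Scissorhand fence with $l=0$.
- $F$ is a *Fraïssé fence* (see [BC]) if, for every $x$ and every closed interval or singleton $I\subseteq F(x)$, there are points $x_k\ne x$ with $x_k\to x$ whose fibres are nondegenerate and converge to $I$ in the Hausdorff metric.

### Previous results

Floyd [F] constructed a minimal extension of an odometer whose fibres are points and arcs. Gjerde and Johansen [GJ] did this over every minimal Cantor system; see also [DPS]. Transitive and mixing homeomorphisms of the Lelek fan were constructed in [BEK, BEKMN].

The main result of Činč, Darji and Vejnar is their realization theorem [CDV, Theorem 5.4], which has an affine variant [CDV, Theorem 8.1]. I know of no proof other than theirs. By separate inductive constructions of graph sequences, they use these theorems to lift:

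- isometries with nowhere dense orbits, to both the Fraïssé and the Lelek fence (Theorems 6.4 and 6.5);
- transitive and chaotic homeomorphisms, to the Lelek fence (Theorems 7.1 and 7.2);
- mixing homeomorphisms whose mixing is witnessed on nowhere dense compact invariant sets, to the Lelek fence (Theorem 7.5);
- odometers, to minimal homeomorphisms of the Fraïssé fence (Theorem 8.3).

### What is new

**A shorter proof of the realization theorem (Section 2).** The multiplier $s$ and the identity $u\circ H=su$ below come from [CDV]. The proof there bounds the approximating multipliers above and below. It then defines the lift on the endpoints, extends it by uniform continuity, and separately constructs and extends an inverse. None of these steps is needed: all conclusions follow from one factorization on $X\times\mathbb R$. The hypothesis $\sum\Gamma_n<1$ weakens to $\sum\Gamma_n<\infty$, and the base can be any compact metric space. Section 3 proves the affine variant.

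**One construction for all six applications (Sections 4 and 5).** Most of the work in [CDV] lies in producing data that satisfy the hypotheses of the realization theorems, and the largest saving is here. We need no graph sequences, disjoint towers or decompositions into cycles. The construction also removes the extra hypothesis in the mixing theorem, which no minimal system satisfies. It extends the odometer theorem to all minimal Cantor systems.

No result of [CDV] is used. Limits of conjugates go back to Anosov and Katok [AK], and slowly varying fibre conjugacies obtained by averaging to Glasner and Weiss [GW]. Nested affine contractions of the fibre occur in [F, GJ, DPS]. The idea of leaving heights unchanged over a nowhere dense set is from [CDV, Sections 6 and 7].

## 2. The realization theorem

We write $\|\cdot\|$ for the supremum norm.

**Theorem 1.** *Let $H$ be a continuous surjection of a compact metric space $X$. Let $u_n:X\to(0,1]$ be continuous functions converging pointwise to $u$, and let $F$ be the closure of the graph $E$ of $u$. Put $s_n=(u_n\circ H)/u_n$, and assume that*

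$$\sum_n\max\big\{\|s_{n+1}-s_n\|,\ \|1/s_{n+1}-1/s_n\|\big\}<\infty. \tag{1}$$

*Let $s=\lim s_n$. There is a unique continuous map $T:F\to F$ satisfying*

$$T(x,u(x))=(Hx,u(Hx))\qquad(x\in X). \tag{2}$$

*It is surjective and lifts $H$. Moreover:*

1. *If $H$ is a homeomorphism, so is $T$.*
2. *If $s$ and $H$ are Lipschitz, so is $T$.*
3. *If $s$ is Lipschitz and $H$ is bi-Lipschitz, then $T$ is bi-Lipschitz.*
4. *If $s=1$ and $H$ is an isometry, so is $T$.*

**Proof.** By (1), both $s_n$ and $1/s_n$ converge uniformly, so $s$ is continuous and positive. Hence $M(x,t)=(x,s(x)t)$ is a homeomorphism of $X\times\mathbb R$. Put

$$T=(H\times\mathrm{id})\circ M.$$

Letting $n\to\infty$ in $u_n\circ H=s_nu_n$ gives $u\circ H=su$, which is (2). Since $H$ is onto, $T(E)=E$. By compactness, $T(F)=\overline{T(E)}=F$. Uniqueness holds because $E$ is dense in $F$.

For items 1–4, it suffices to check that $M:F\to M(F)$ has the property in question. It is always a homeomorphism, and it is the identity if $s=1$. If $s$ is Lipschitz, so is $1/s$, because $\min s>0$. Products of bounded Lipschitz functions are Lipschitz, so $M$ and $M^{-1}(x,t)=(x,t/s(x))$ are then Lipschitz on compact sets. ∎

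**Why this is the full statement of [CDV, Theorem 5.4].** That theorem is phrased in terms of an *$\mathcal F$-system*. This is an inverse sequence of finite directed graphs $G_n$ whose vertices $v$ carry nested intervals $[\varphi_n^L(v),\varphi_n^U(v)]\subseteq[0,1]$. The inverse limit $X$ carries a continuous surjection $H$ such that $x(n)\to(Hx)(n)$ is always an edge of $G_n$. The fence is bounded by the pointwise limits of the locally constant functions

$$l_n(x)=\varphi_n^L(x(n)),\qquad u_n(x)=\varphi_n^U(x(n)).$$

For an edge $e=(v\to w)$ of $G_n$, put $r(e)=\varphi_n^U(w)/\varphi_n^U(v)$; this presupposes $\varphi_n^U>0$. Let $\Gamma_n$ be the largest value of $|r(e')-r(e)|$ or $|1/r(e')-1/r(e)|$, where $e'$ is an edge of $G_{n+1}$ lying over an edge $e$ of $G_n$. The hypotheses in [CDV] are that $\sum\Gamma_n<1$ and that the fence is a Scissorhand fence.

Since $s_n(x)=r\big(x(n)\to(Hx)(n)\big)$, the $n$th term of (1) is at most $\Gamma_n$. A Scissorhand fence is by definition the closure of the graph of $u$. So Theorem 1 applies, with the same $s$. Its conclusions are those of [CDV], except that item 3 there also assumes that $1/s$ is Lipschitz.

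## 3. The affine variant

Let $H$ be as above. Let $l_n<u_n$ be continuous functions bounding fences $F_0\supseteq F_1\supseteq\cdots$, and put $F=\bigcap F_n$. Let $T_n:F_n\to F_n$ be the lift of $H$ that maps each $F_n(x)$ onto $F_n(Hx)$ by the increasing affine map. It is a continuous surjection, and it is a homeomorphism if $H$ is.

**Theorem 2.** *Suppose that $\sum_n\sup_{z\in F_{n+1}}d(T_nz,T_{n+1}z)<\infty$. Then $T_n$ converges uniformly on $F$ to a continuous surjection $T:F\to F$ lifting $H$. If $H$ is a homeomorphism and the maps $T_n^{-1}$ satisfy the same condition, then $T$ is a homeomorphism.*

For an $\mathcal F$-system, the terms of these two series are bounded by the quantities $\Gamma_n$ and $\Gamma_n^+$ of [CDV, Section 8]. Here the inverse affine maps are compared on their common domain, as in [CDV, Lemma 8.2(d)]. Thus Theorem 2 contains [CDV, Theorem 8.1].

**Proof.** Let $\delta_n$ be the tail of the series starting at $n$. For $m\ge n$, the maps $T_m$ and $T_n$ differ by at most $\delta_n$ on $F_m$. So the uniform limit $T$ exists on $F$, is continuous, lifts $H$, and takes values in $\bigcap F_n=F$.

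Suppose that $z_m\in F_m$ and $z_m\to z$, possibly along a subsequence. Then $z\in F$, and

$$d(T_mz_m,Tz)\le 2\delta_n+d(T_nz_m,T_nz)\qquad(m\ge n).$$

Hence $T_mz_m\to Tz$.

Given $y\in F$, apply this observation to a convergent subsequence of points $z_m\in T_m^{-1}(y)$. It gives $Tz=y$, so $T$ is onto.

Under the additional hypothesis, let $S=\lim T_m^{-1}$. For $z\in F$, apply the observation to the maps $T_m^{-1}$ and the points $T_mz\to Tz$. It gives $STz=z$. Thus $T$ is a continuous bijection of a compact metric space. ∎

## 4. One construction for all the lifts

From now on $X$ is a Cantor set and $h:X\to X$ is a homeomorphism. For a fence over $X$, write $\sigma(x)=(x,u(x))$ for the upper endpoint over $x$.

**Theorem 3.** *Let $D\subseteq X$ be dense, and let $K_1,K_2,\dots\subseteq X$ be closed and nowhere dense. For either type, Lelek or Fraïssé, there are a fence $F$ of that type and a homeomorphism $T$ of $F$ lifting $h$ such that:*

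- *(i) $T\sigma=\sigma h$;*
- *(ii) $\sigma(D)$ is dense in $F$;*
- *(iii) for every $j$, the restriction $\sigma|_{K_j}$ is continuous, and $l<u$ on $K_j$.*

The only dynamical ingredient is the following lemma.

**Lemma.** *Let $Z\subseteq X$ be closed and nowhere dense, and let $\varepsilon>0$. There are a finite set $P\subseteq D$ that is $\varepsilon$-dense in $X$ and a continuous function $g:X\to[0,1]$ with*

$$g|_Z=0,\qquad g|_P=1,\qquad \|g\circ h-g\|\le\varepsilon.$$

**Proof.** Fix an integer $N\ge1/\varepsilon$. The set $\bigcup_{|k|<N}h^kZ$ is closed and nowhere dense, so we can choose a finite $\varepsilon$-dense set $P\subseteq D$ outside it. The closed sets $\bigcup_{0\le k<N}h^kZ$ and $\bigcup_{0\le k<N}h^kP$ are then disjoint. Take a continuous $f:X\to[0,1]$ equal to $0$ on the first and $1$ on the second, and put

$$g=\frac1N\sum_{k=0}^{N-1}f\circ h^k.$$

Then $g|_Z=0$, $g|_P=1$, and $g\circ h-g=(f\circ h^N-f)/N$. ∎

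**Proof of Theorem 3.** Let $\mathrm{Aff}$ be the group of maps $t\mapsto at+b$ with $a>0$. The coordinates $(\log a,b)\in\mathbb R^2$ give it a complete metric $\rho$ in which composition and inversion are continuous.

List the nondegenerate closed subintervals of $[0,1]$ with rational endpoints as $J_1,J_2,\dots$, each occurring infinitely often. In the Lelek case, list only those containing $0$. For $J_n=[\alpha,\beta]$ and $\theta\in[0,1]$, define $B_n(\theta)\in\mathrm{Aff}$ by

$$B_n(\theta)(t)=(1-\theta)t+\theta\big(\alpha+(\beta-\alpha)t\big).$$

Every $B_n(\theta)$ maps $[0,1]$ into itself. Also $B_n(0)$ is the identity, and $B_n(1)$ maps $[0,1]$ onto $J_n$.

*Step 1: the recursion.* We define finite sets $P_n\subseteq D$ and continuous maps $A_n:X\to\mathrm{Aff}$, starting from $A_0\equiv\mathrm{id}$. Write

$$[l_n(x),u_n(x)]=A_n(x)[0,1],\qquad C_n(x)=A_n(hx)A_n(x)^{-1}.$$

At stage $n\ge1$, the function

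$$Q_n(x,\theta,\theta')=A_{n-1}(hx)\,B_n(\theta')\,B_n(\theta)^{-1}A_{n-1}(x)^{-1}$$

is continuous on $X\times[0,1]^2$, and it equals $C_{n-1}(x)$ when $\theta=\theta'$. By uniform continuity, choose $0<\varepsilon_n\le1/n$ so that:

- (a) $\rho\big(Q_n(x,\theta,\theta'),C_{n-1}(x)\big)\le2^{-n}$ whenever $|\theta-\theta'|\le\varepsilon_n$;
- (b) $l_{n-1}$ and $u_{n-1}$ each vary by at most $1/n$ between points at distance at most $\varepsilon_n$.

Apply the Lemma to $\varepsilon_n$ and the closed nowhere dense set

$$Z_n=K_1\cup\dots\cup K_n\cup P_1\cup\dots\cup P_{n-1}.$$

It gives $P_n$ and $g_n$. Put

$$A_n(x)=A_{n-1}(x)\,B_n(g_n(x)).$$

*Step 2: the fence and the lift.* The intervals $[l_n(x),u_n(x)]$ are nested. So $l=\sup l_n$ and $u=\inf u_n$ bound a fence $F$.

We have $C_n(x)=Q_n(x,g_n(x),g_n(hx))$. By (a), the maps $C_n$ converge uniformly to a continuous map $C:X\to\mathrm{Aff}$. Therefore

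$$T(x,t)=(hx,C(x)(t))$$

is a homeomorphism of $X\times\mathbb R$. The map $C_n(x)$ sends $l_n(x)$ to $l_n(hx)$ and $u_n(x)$ to $u_n(hx)$. In the limit, $C(x)$ sends $l(x)$ to $l(hx)$ and $u(x)$ to $u(hx)$. This gives $T(F)=F$ and (i).

The sets $Z_n$ increase, so $g_m=0$ on $Z_n$ for all $m\ge n$. Hence

$$l=l_{n-1}<u_{n-1}=u\quad\text{on }Z_n. \tag{3}$$

This gives (iii).

*Step 3: identifying the fence.* Fix $x\in X$ and a listed interval $J=[\alpha,\beta]$. For each of the infinitely many $n$ with $J_n=J$, choose $p_n\in P_n$ within $\varepsilon_n$ of $x$. Then $p_n\to x$. The sets $P_n$ are pairwise disjoint, so $p_n=x$ at most once.

Since $p_n\in Z_{n+1}$ and $g_n(p_n)=1$, equation (3) shows that $F(p_n)$ is the nondegenerate interval $A_{n-1}(p_n)J$. By (b), $l_{n-1}(p_n)\to l(x)$ and $u_{n-1}(p_n)\to u(x)$. Therefore

$$F(p_n)\longrightarrow\big[(1-\alpha)l(x)+\alpha u(x),\ (1-\beta)l(x)+\beta u(x)\big]. \tag{4}$$

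As $J$ varies, the upper endpoints of these limits are dense in $F(x)$. This proves (ii).

In the Lelek case, every $B_n(\theta)$ fixes $0$, so $l=0$. Also $u>0$ on the dense set $\bigcup P_n$. With (ii), this shows that $F$ is a Lelek fence.

In the Fraïssé case, the limits in (4) approximate every closed interval or singleton in $F(x)$. A diagonal sequence then shows that $F$ is a Fraïssé fence. ∎

## 5. The lifting theorems

A homeomorphism is *transitive* if it has a dense orbit. One may use either forward orbits or full orbits throughout. It is *chaotic* if it is transitive and its periodic points are dense. It is *mixing* if $h^mU\cap V\ne\emptyset$ for all nonempty open $U,V$ and all sufficiently large $m$. It is *minimal* if it has no nonempty proper closed invariant set.

**Corollary 4.** *For either type, Lelek or Fraïssé, every Cantor homeomorphism $h$ lifts to a homeomorphism $T$ of a fence of that type with all of the following properties.*

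1. *If $h$ is transitive, so is $T$. For a prescribed point $x_0$ with dense orbit, $\sigma(x_0)$ has dense orbit.*
2. *If $h$ is chaotic, so is $T$.*
3. *If $h$ is mixing, so is $T$.*
4. *In the Fraïssé case, if $h$ is minimal, so is $T$.*

**Proof.** Let $D$ be the orbit of $x_0$ if $h$ is transitive, and any countable dense set otherwise. A convergent sequence together with its limit is closed and nowhere dense in $X$. By Theorem 3(iii), we can therefore make $\sigma$ preserve the limits of any countably many prescribed convergent sequences. We prescribe the following ones.

- If $h$ is chaotic, take for each $p\in D$ periodic points $z_m\to p$.
- If $h$ is mixing, take for each $p,q\in D$ points $y_m$ minimizing $d(y,p)+d(h^my,q)$ over $y\in X$. By mixing, $y_m\to p$ and $h^my_m\to q$. Prescribe both sequences.

Let $T$ be the resulting lift, and recall that $\sigma(D)$ is dense in $F$.

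For item 1, $\sigma(D)$ is the orbit of $\sigma(x_0)$.

For item 2, the points $\sigma(z_m)$ are periodic and converge to $\sigma(p)$.

For item 3, we have $\sigma(y_m)\to\sigma(p)$ and $T^m\sigma(y_m)=\sigma(h^my_m)\to\sigma(q)$. So if $W$ and $W'$ are neighbourhoods of $\sigma(p)$ and $\sigma(q)$, then $T^mW$ meets $W'$ for all large $m$.

For item 4, let $Y\subseteq F$ be nonempty, closed and invariant. Minimality of $h$ gives $\pi(Y)=X$. Given $(x,t)\in F$, the Fraïssé property provides $x_k\to x$ with $F(x_k)\to\{t\}$. Points of $Y$ over $x_k$ converge to $(x,t)$. Hence $Y=F$. ∎

This contains Theorems 7.1, 7.2, 7.5 and 8.3 of [CDV]. Collapsing the invariant base $X\times\{0\}$ gives transitive, chaotic and mixing homeomorphisms of the Lelek fan, since these properties pass to factors.

For an isometry of a compact metric space, every point is recurrent. So forward and full orbit closures agree, and a closed set $K$ with $hK\subseteq K$ satisfies $hK=K$.

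**Corollary 5.** *Let $h$ be an isometry of $X$ whose orbits are nowhere dense. Let $K_1,K_2,\dots$ be closed, invariant and nowhere dense. For either type there is a fence of that type which the isometry $h\times\mathrm{id}$ maps onto itself. One can also require either of the following:*

- *(A) $l<u$ on $\bigcup K_j$;*
- *(B) $l=u$ on $\bigcup K_j$.*

**Proof.** Let $D=X\setminus\bigcup K_j$, which is dense by Baire's theorem. We run the construction of Theorem 3 with invariant functions $g_n$.

Let $O_n$ be the union of the orbit closures of the points of $P_1\cup\dots\cup P_{n-1}$. Put $Z_n=O_n\cup K_1\cup\dots\cup K_n$ in case (A), and $Z_n=O_n$ in case (B). These sets are increasing, closed, invariant and nowhere dense. The set $O_n$ misses every $K_j$, because the distance to $K_j$ is constant on orbit closures and positive on $D$.

In place of the Lemma, choose a finite $\varepsilon_n$-dense set $P_n\subseteq D\setminus Z_n$ and put

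$$g_n(x)=\min\{1,\ R_n\operatorname{dist}(x,Z_n)\},$$

with $g_n\equiv1$ if $Z_n$ is empty. Take $R_n$ so large that $g_n=1$ on $P_n$ and, in case (B), also on $K_1\cup\dots\cup K_n$.

Steps 2 and 3 give a fence of the required type. Since $g_n\circ h=g_n$, we have $A_n\circ h=A_n$. Hence $C\equiv\mathrm{id}$ and $T=h\times\mathrm{id}$.

Equation (3) gives (A). In case (B), each stage $n\ge j$ multiplies the lengths of the fibres over $K_j$ by the length of $J_n$. That length is $1/2$ infinitely often, so $l=u$ on $K_j$. ∎

This contains Theorems 6.4 and 6.5 of [CDV].

**Remark on entropy.** As in [CDV, Proposition 3.2], all the lifts above preserve topological entropy. For a factor map $\pi$ between compact metric systems, Bowen [B, Theorem 17] gives

$$\operatorname{ent}(H)\le\operatorname{ent}(T)\le\operatorname{ent}(H)+\sup_x\operatorname{ent}(T,\pi^{-1}x).$$

Our lifts are nondecreasing on fibres. For a point $z$, add up the heights of $z,Tz,\dots,T^{n-1}z$. This sum lies in $[0,n]$, and by monotonicity the sums of two $(n,\varepsilon)$-separated points in one fibre differ by at least $\varepsilon$. So an $(n,\varepsilon)$-separated subset of a fibre has at most $1+n/\varepsilon$ points, and the supremum above is zero.
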